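\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cC}{\mathcal C}
\newcommand{\seg}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Degree Bounds for Gr\"obner Bases]{Sharp Degree Bounds for Gr\"obner Bases in Algebras of Solvable Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13P10; Secondary 13N10, 14N05, 16Z10}

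\keywords{Gr\"obner bases, degree bounds, Weyl algebras, partial elimination ideals}

\begin{abstract}
In a quadric algebra of solvable type with $N\geq 2$ generators, a left ideal generated in degree at most $d$, where $d\geq2$, has a Gr\"obner basis in degree at most $2(d^2/2+d)^{2^{N-2}}$. This is about the square root of the bound of Aschenbrenner and Leykin, and with weighted degrees it holds in every algebra of solvable type. For $d\geq3$ the statement becomes false if $d^2/2+d$ is replaced by $d^2/2-d$, already for ideals generated by two commutative polynomials. Hence both the exponent of $d$ and the leading coefficient are optimal. We also show that Gr\"obner bases of holonomic ideals in Weyl algebras can have doubly-exponential degree.
\end{abstract}

\maketitle

\section*{Introduction}

Algebras of solvable type were introduced by Kandri-Rody and Weispfenning \cite{KRW} as a common setting for Gr\"obner bases in polynomial rings, Weyl algebras and enveloping algebras. In this paper we determine how large the degrees in such bases can be, in terms of the number $N$ of generators of the algebra and the degree $d$ of the generators of the ideal. Put
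$$B(N,d):=2\left(\frac{d^2}{2}+d\right)^{2^{N-2}}.$$

For commutative polynomial rings, Dub\'e \cite{Dube} obtained the upper bound $B(N+1,d)=\frac12B(N,d)^2$ by means of cone decompositions. Aschenbrenner and Leykin \cite{AL} extended it to the \emph{quadric} algebras of solvable type, those whose commutation relations have degree at most two. (For Weyl algebras see also \cite{GC}.) The commutative bound has since been refined by Mayr and Ritscher \cite{MR} and by Hashemi, Parnian and Seiler \cite{HPS1,HPS2}; see \cite{Liang,Nagel} for modules. In particular, a bound of the order of $B(N,d)$ is available for polynomial rings. The argument of \cite{MR} rests on regular sequences and does not carry over to non-commutative algebras, where we know of no improvement on \cite{AL}.

The known lower bounds are much smaller. They derive from the ideals of Mayr and Meyer \cite{MM}, and the best one we are aware of, due to Yap \cite{Yap}, has the form $d^{2^{(1/2-o(1))N}}$. The same construction underlies the lower bounds in \cite{MR}. Thus even the rate of doubly-exponential growth was only known to lie between $\sqrt2$ and $2$.

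Let $K$ be a field, and let $R$ be a $K$-algebra of solvable type with respect to $x=(x_1,\dots,x_N)$ and a monomial ordering $\leq$. \emph{Throughout, $N\geq2$.} Assign positive integer weights to the $x_i$, and call them admissible if the commutation relations do not increase weight (Section~\ref{sec:weights}). Admissible weights always exist, and $R$ is quadric precisely if the weights $(1,\dots,1)$ are admissible. Our first result is:

\begin{theorem}\label{thm:upper}
Let $d\geq2$, and fix admissible weights. Every left ideal of $R$ generated by elements of weight at most $d$ has a Gr\"obner basis whose elements have weight at most $B(N,d)$. In particular, if $R$ is quadric, this holds with ``degree'' in place of ``weight''.
\end{theorem}

The main result of the paper is that this bound is essentially attained:

\begin{theorem}\label{thm:lower}
Let $K$ be infinite, and order the monomials of the commutative ring $K[x_1,\dots,x_N]$ lexicographically.
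\begin{enumerate}
\item For each $d\geq3$ there are two polynomials of degree at most $d$ generating an ideal all of whose Gr\"obner bases contain an element of degree greater than
$$B(N,d-2)=2\left(\frac{d^2}{2}-d\right)^{2^{N-2}}.$$
\item If $K$ has characteristic zero and $N\geq5$, there are four polynomials of degree two generating an ideal all of whose Gr\"obner bases contain an element of degree at least $2\cdot3^{2^{N-5}}$.
\end{enumerate}
\end{theorem}

Let $\Delta(N,d)$ be the best possible bound in the theorem of Aschenbrenner and Leykin. That is, $\Delta(N,d)$ is the least integer such that, in each quadric algebra of solvable type with $N$ generators, each left ideal generated in degree at most $d$ has a Gr\"obner basis in degree at most $\Delta(N,d)$. The two theorems immediately give:

\begin{cor}\label{cor:sharp}
For all $d\geq3$ we have
$$B(N,d-2)<\Delta(N,d)\leq B(N,d).$$
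Hence $\Delta(N,d)\sim2\,(d^2/2)^{2^{N-2}}$ for fixed $N$ and $d\to\infty$. Moreover, $\log\Delta(N,d)$ lies between two positive absolute constant multiples of $2^N\log d$, for all $N,d\geq2$. The same statements hold if only commutative polynomial rings are considered.
\end{cor}

The construction also shows that the dimension-dependent bound of Mayr and Ritscher for homogeneous ideals is asymptotically sharp (Corollary~\ref{cor:MR}). For algebras that are not quadric, Theorem~\ref{thm:upper} yields a bound with the same exponent of $d$:

\begin{cor}\label{cor:nonquadric}
Suppose the commutation relations of $R$ have degree at most $e$, where $e\geq2$. Then each left ideal generated in degree at most $d$, where $d\geq1$, has a Gr\"obner basis in degree at most $B\big(N,(e+1)^Nd\big)$.
\end{cor}

The proof of Theorem~\ref{thm:upper} follows the method of \cite{Dube,AL}, with a closer analysis of the Macaulay constants. Theorem~\ref{thm:lower} has a geometric source. The double points of a generic projection of a variety of codimension two again form a variety of codimension two, whose degree should be about half the square of the original one. Double loci enter lexicographic Gr\"obner bases through the partial elimination ideals of Green \cite{Green}. This was exploited by Conca and Sidman \cite{CS}, who found the degree $1+\frac12d^2(d-1)^2$ for smooth complete intersection curves of type $(d,d)$ in $\mathbb P^3$, $d\geq3$, and by Ahn, Kwak and Song \cite{AKS}, who treated smooth surfaces on a quadric in $\mathbb P^4$. These are the closest predecessors of Theorem~\ref{thm:lower}. (Growth of the same order was known for lex-segment ideals \cite{CM,Hoa}, but these need not be initial ideals of ideals generated in low degree.) The obstacle to iterating the projection is that the successive double loci become very singular. We avoid it by keeping track of transversal double points only, and we count these by specializing to a pair of polynomials vanishing on a grid.

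\medskip

Our lower bounds transfer to the Weyl algebra $A_n(K)$, for which Theorem~\ref{thm:upper} gives the upper bound $B(2n,d)$.

\begin{theorem}\label{thm:weyl}
Let $K$ be infinite and $n,d\geq3$. List the $2n$ standard generators of $A_n(K)$ in any order, and use the corresponding degree-lexicographic ordering.
\begin{enumerate}
\item There is a left ideal generated by two elements of degree $d$, all of whose Gr\"obner bases contain an element of degree greater than $B(2n-3,d-2)$.
\item If $K$ has characteristic zero, there is a holonomic left ideal generated in degree at most $2d-1$, all of whose Gr\"obner bases contain an element of degree greater than $B(n-1,d-2)$.
\end{enumerate}
\end{theorem}

The introduction of \cite{AL} asks whether holonomic ideals of $A_n(K)$ obey a singly-exponential bound. Part (2) shows that they do not.

Some questions remain. We do not determine the exact value of $\Delta(N,d)$, and we do not treat $d=1$. For $A_n(K)$ we only place the exponent of $d$ between $4^n/16$ and $4^n/2$. Our lower bounds concern lexicographic and degree-lexicographic orderings, and say nothing about the reverse lexicographic ordering, Castelnuovo--Mumford regularity, or ideal membership.

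\subsection{Organization of the paper}
Section~1 fixes notation and discusses weights. Section~2 contains an estimate for Hilbert series, from which we deduce Theorem~\ref{thm:upper} and Corollary~\ref{cor:nonquadric} in Section~3. In Section~4, which does not depend on Sections~2 and~3, we relate Gr\"obner bases to iterated double points. Theorem~\ref{thm:lower} is proved in Section~5 and Theorem~\ref{thm:weyl} in Section~6.

\section{Preliminaries on Algebras of Solvable Type}

\subsection{Monomials and Gr\"obner bases}
Let $\N=\{0,1,\dots\}$, and let $\varepsilon_1,\dots,\varepsilon_N$ be the unit vectors of $\N^N$. The algebra $R$ is {\bf of solvable type} with respect to $x$ and $\leq$ if the monomials $x^\alpha=x_1^{\alpha_1}\cdots x_N^{\alpha_N}$ form a $K$-basis of $R$, and
\begin{equation}\label{eq:rel}
x_jx_i=c_{ij}x_ix_j+p_{ij}\qquad(1\leq i<j\leq N),
\end{equation}
where $0\neq c_{ij}\in K$ and all monomials of $p_{ij}$ are smaller than $x_ix_j$. We write $\lm(f)$ for the leading monomial of $f\neq0$, and $\lm(V)$ for the set of leading monomials of the non-zero elements of $V\subseteq R$. The exponent of $\lm(fg)$ is the sum of those of $\lm(f)$ and $\lm(g)$ \cite[Lemma~1.4]{KRW}. In particular, $R$ is a domain.

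Divisibility of monomials refers to the componentwise order on exponents. A {\bf Gr\"obner basis} of a left ideal $I$ is a finite set $G\subseteq I$ such that each member of $\lm(I)$ is divisible by a member of $\lm(G)$. Thus each minimal generator of $\lm(I)$ is the leading monomial of an element of every Gr\"obner basis of $I$.

\subsection{Weights}\label{sec:weights}
Let $\omega\in\N^N$ have positive entries. The {\bf weight} of $x^\alpha$ is $\wt(\alpha):=\omega\cdot\alpha$, and $\wt(f)$ is the largest weight of a monomial of $f$. The {\bf degree} is the weight for $\omega=(1,\dots,1)$. Let $R_k$ be the span of the monomials of weight at most $k$, so $R_k=0$ for $k<0$. We call $\omega$ {\bf admissible} if $p_{ij}\in R_{\omega_i+\omega_j}$ for all $i<j$. Filtrations of this kind are well known, see \cite{BGL}. We need two facts about them.

\begin{lemma}\label{lem:filtration}
If $\omega$ is admissible, then $R_kR_l\subseteq R_{k+l}$ for all $k$, $l$.
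\end{lemma}
\begin{proof}
We show that a word $x_{i_1}\cdots x_{i_r}$ with content $\gamma:=\sum_s\varepsilon_{i_s}$ lies in $R_{\wt(\gamma)}$, by induction first on $\gamma$ (with respect to $\leq$) and then on the number of inversions. A word without inversions is a monomial. Otherwise apply \eqref{eq:rel} to an adjacent inverted pair. This produces a word of the same content with fewer inversions, and words of smaller content whose weight is at most $\wt(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:weights}
If all $p_{ij}$ have degree at most $e$, where $e\geq1$, then there is an admissible $\omega$ with entries at most $(e+1)^N$.
\end{lemma}
\begin{proof}
Consider the following inequalities for $v\in\mathbb R^N$:
$$v_i\geq1\quad(1\leq i\leq N),\qquad(\varepsilon_i+\varepsilon_j-\alpha)\cdot v\geq0\quad(x^\alpha\text{ a monomial of }p_{ij}).$$
Each coefficient vector has the form $\beta-\beta'$ with $\beta>\beta'$. Since $\leq$ is compatible with addition, no non-trivial combination of these vectors with coefficients in $\N$ vanishes. By Gordan's theorem the system is therefore solvable. Its solution set contains no line, so it has a vertex $v$. This vertex solves a system $Av=b$ obtained by turning $N$ independent inequalities into equations.

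The vector $\omega:=|\det A|\,v$ is integral and admissible. By Cramer's rule, $\omega_k=|\det A_k|$, where $A_k$ arises from $A$ by replacing the $k$-th column by $b$. The rows of $A_k$ have Euclidean norm at most $\sqrt{e^2+2}\leq e+1$. Now apply Hadamard's inequality.
\end{proof}

\section{Hilbert Series of Cone Decompositions}

\emph{In this section $S=K[y_0,\dots,y_N]$ is a commutative polynomial ring with its standard grading.} We write $H(M)\in\N[[t]]$ for the Hilbert series of a graded $S$-module $M$. For $a\leq b$ in $\N$ we put $\seg ab:=t^a+\dots+t^{b-1}$, so $\seg aa=0$.

\subsection{Standard and exact lists}
We only use the numerical data of a cone decomposition. A {\bf list} $\cC$ is a finite multiset of pairs $(k,r)\in\N^2$. We call $k$ the degree and $r$ the dimension of such a pair, and put
$$H(\cC):=\sum_{(k,r)\in\cC}\frac{t^k}{(1-t)^r},\qquad\deg\cC:=\max\{k:(k,r)\in\cC\}.$$
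The list is {\bf standard} if for each member $(k,r)$ with $k,r\geq1$ it has a member $(k-1,r')$ with $r'\geq r$. It is {\bf exact} if, in addition, its members of positive dimension have distinct degrees. A union of standard lists is standard. We quote the following from \cite[Theorem~4.11]{Dube}; see also \cite[Section~4]{AL}.

\begin{theorem}[Dub\'e]\label{thm:dube}
For each proper monomial ideal $L$ of $S$ there is a standard list $\cC$ such that $H(\cC)=H(S/L)$ and $L$ is generated in degree at most $1+\deg\cC$.
\end{theorem}

The next lemma is also Dub\'e's. We include the proof because we apply it to unions of lists.

\begin{lemma}\label{lem:exact}
For each standard list $\cC$ there is an exact list $\cC'$ with $H(\cC')=H(\cC)$ and $\deg\cC'\geq\deg\cC$.
\end{lemma}
\begin{proof}
If there are two members $(k,r)$ and $(k,r')$ with $r'\geq r\geq1$, replace the first by $(k,r-1)$ and $(k+1,r)$. This preserves the series and standardness, and does not lower the degree. Suppose the process does not stop, and let $r$ be the largest dimension in which infinitely many replacements occur. From some point on, the number of members of dimension at least $r$ is constant, and by standardness it bounds their degrees. But each replacement in dimension $r$ raises the sum of these degrees, a contradiction.
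\end{proof}

In an exact list, the degrees of the members of positive dimension form an initial segment of $\N$, and the dimension is a non-increasing function of the degree. So if all dimensions are at most $N$, there are integers $0=b_0\leq b_1\leq\dots\leq b_N$ such that
\begin{equation}\label{eq:exact}
H(\cC)=\sum_{i=1}^N\frac{\seg{b_{i-1}}{b_i}}{(1-t)^{N+1-i}}+Q,\qquad1+\deg\cC=\max\{b_N,1+\deg Q\},
\end{equation}
where $Q\in\N[t]$ records the members of dimension zero. The $b_i$ are the Macaulay constants, indexed here by codimension.

\subsection{Bounding the Macaulay constants}

\begin{prop}\label{prop:numerical}
Let $d\geq2$, and let $L,L_1,\dots,L_m$ be monomial ideals of $S$ with
\begin{equation}\label{eq:series}
H(S/L)+t^d\sum_{l=1}^mH(S/L_l)=\frac{1-t^d}{(1-t)^{N+1}}.
\end{equation}
Then $L$ is generated in degree at most $B(N,d)$.
\end{prop}
\begin{proof}
Constant terms show that $L$ is proper. Apply Lemma~\ref{lem:exact} to the list that Theorem~\ref{thm:dube} provides for $L$, and to the union of the lists for the proper $L_l$. The right side of \eqref{eq:series} has a pole of order $N$ at $t=1$, so all dimensions are at most $N$. By \eqref{eq:exact} we obtain integers
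$$d=a_0\leq\dots\leq a_N,\qquad0=b_0\leq\dots\leq b_N$$
and $Q\in\N[t]$ such that $L$ is generated in degree at most $\max\{b_N,1+\deg Q\}$, and
$$\seg0d=\sum_{i=1}^N(1-t)^{i-1}F_i+(1-t)^NQ,\qquad\text{where }F_i:=\seg{a_{i-1}}{a_i}+\seg{b_{i-1}}{b_i}.$$
Define polynomials by $E_{N+1}:=Q$ and
\begin{equation}\label{eq:E}
E_i:=F_i+(1-t)E_{i+1}\qquad(i=N,\dots,1).
\end{equation}
Then $E_1=\seg0d$.

\medskip
\noindent\emph{Claim. Let $1\leq i\leq N+1$, and let $\mu\leq\nu$ be the numbers $a_{i-1}$, $b_{i-1}$ in increasing order. The coefficients of $E_i$ are non-negative, vanish in degrees $\geq\nu$, and are positive in degrees $\mu,\dots,\nu-2$.}
\medskip

This is clear for $i=1$. Assume it for some $i\leq N$, and write $F_i=\seg\mu{\mu'}+\seg\nu{\nu'}$ with $\{\mu',\nu'\}=\{a_i,b_i\}$. By \eqref{eq:E}, the coefficient $\eta_k$ of $t^k$ in $E_{i+1}$ is the sum of the coefficients of $E_i-F_i$ in degrees at most $k$.

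Suppose $k\geq\nu-1$. Since $E_i(1)=F_i(1)$, the number $\eta_k$ is the sum of the coefficients of $F_i$ in degrees greater than $k$. So $\eta_k$ is positive if $k\leq\max\{\mu',\nu'\}-2$, and zero otherwise. Now suppose $k\leq\nu-2$. Then
$$\eta_k\geq\#\{l:\mu\leq l\leq k\}-\#\{l:\mu\leq l\leq k,\ l<\mu'\}=\#\{l:\mu'\leq l\leq k\}.$$
So $\eta_k\geq0$. If moreover $k\geq\min\{\mu',\nu'\}$, then $k\geq\mu'$ because $k<\nu'$, and hence $\eta_k>0$. This proves the claim.

Put $\sigma_i:=a_i+b_i$ and $\kappa_i:=\binom{a_i}2+\binom{b_i}2$. The claim for $i=N+1$ shows that $L$ is generated in degree at most $\sigma_N$. Evaluating \eqref{eq:E} and its derivative at $t=1$ gives $E_i(1)=\sigma_i-\sigma_{i-1}$ for $i\leq N$, and
\begin{equation}\label{eq:sigma}
\sigma_{i+1}=\sigma_i+\kappa_i-\kappa_{i-1}-E_i'(1)\qquad(1\leq i<N).
\end{equation}
In particular $\sigma_1=2d$. Since $\kappa_i\leq\binom{\sigma_i}2$ and $\kappa_0=E_1'(1)=\binom d2$, we get
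$$\sigma_2\leq2d+\binom{2d}2-2\binom d2=d^2+2d=B(2,d).$$
By \eqref{eq:E} we have $E_i(0)\leq E_1(0)=1$, so the claim yields $E_i'(1)\geq E_i(1)-1$. Also $a-\binom a2\leq1$ for all $a\in\N$. Hence \eqref{eq:sigma} implies
$$\sigma_{i+1}\leq\kappa_i+(\sigma_{i-1}-\kappa_{i-1})+1\leq\binom{\sigma_i}2+3.$$
For $i\geq2$ we have $B(i,d)\geq8$, and so $\binom{B(i,d)}2+3\leq\frac12B(i,d)^2=B(i+1,d)$. By induction, $\sigma_N\leq B(N,d)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper} and its Corollaries}

\emph{In this section $\omega$ is admissible, and $S$ is as in the previous section.}

\subsection{Filtered ideals}
A {\bf filtered ideal} is a sequence $J=(J_k)$ of subspaces $J_k\subseteq R_k$ with $R_lJ_k\subseteq J_{k+l}$ for all $k$, $l$. (This amounts to a homogeneous left ideal of the Rees algebra.) The set
$$\Lambda(J):=\big\{(\alpha,j)\in\N^N\times\N:x^\alpha\in\lm(J_{\wt(\alpha)+j})\big\}$$
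is stable under adding elements of $\N^{N+1}$, and $\dim J_k$ is the number of its elements with $\wt(\alpha)+j=k$. Let $L(J)$ be the ideal of $S$ generated by the monomials
$$y_0^j\,y_1^{\omega_1\alpha_1}\cdots y_N^{\omega_N\alpha_N},\qquad(\alpha,j)\in\Lambda(J).$$
Its minimal generators correspond to the minimal elements $(\alpha,j)$ of $\Lambda(J)$, and have degree $\wt(\alpha)+j$. Dividing the exponent of each $y_i$ ($i\geq1$) by $\omega_i$ with remainder shows that
\begin{equation}\label{eq:transfer}
H\big(S/L(J)\big)=\prod_{i=1}^N\seg0{\omega_i}\cdot\sum_k\dim(R_k/J_k)\,t^k.
\end{equation}

\subsection{Degree bounds for Gr\"obner bases}
The following is a more precise form of Theorem~\ref{thm:upper}.

\begin{prop}\label{prop:upper}
Let $d\geq2$, and let $I$ be the left ideal generated by non-zero $f_1,\dots,f_m\in R_d$, where $m\geq1$. Then $I$ has a Gr\"obner basis whose elements have the form $\sum_lh_lf_l$ with $\wt(h_l)\leq B(N,d)-d$.
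\end{prop}
\begin{proof}
Put $J^0:=0$, and for $l=1,\dots,m$ put
$$J^l_k:=R_{k-d}f_1+\dots+R_{k-d}f_l,\qquad C^l_k:=\{h\in R_k:hf_l\in J^{l-1}_{k+d}\}.$$
These are filtered ideals by Lemma~\ref{lem:filtration}. Right multiplication by $f_l$ induces isomorphisms $R_{k-d}/C^l_{k-d}\cong J^l_k/J^{l-1}_k$. Hence \eqref{eq:transfer} gives
$$H\big(S/L(J^m)\big)+t^d\sum_{l=1}^mH\big(S/L(C^l)\big)=H(S).$$
Since $R$ is a domain, $C^1=0$. Moving the term with $l=1$ to the right, we obtain an identity of the form \eqref{eq:series}. By Proposition~\ref{prop:numerical}, each minimal element $(\alpha,j)$ of $\Lambda(J^m)$ satisfies $\wt(\alpha)+j\leq B(N,d)$. For each of them choose an element of $J^m_{\wt(\alpha)+j}$ with leading monomial $x^\alpha$. As $I=\bigcup_kJ^m_k$, the chosen elements form a Gr\"obner basis of $I$.
\end{proof}

Corollary~\ref{cor:nonquadric} follows, because the weights in Lemma~\ref{lem:weights} satisfy $\deg f\leq\wt(f)\leq(e+1)^N\deg f$.

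\subsection{Ideal membership}
The membership bound of \cite{AL} improves accordingly, and needs no assumption on the ordering.

\begin{cor}
In the situation of Proposition~\ref{prop:upper}, each non-zero $f\in I$ can be written as $\sum_lh_lf_l$ with $\wt(h_l)\leq\wt(f)+B(N,d)-d$.
\end{cor}
\begin{proof}
Compare monomials first by weight and then by $\leq$. Since $\omega$ is admissible, $R$ is of solvable type for this ordering too. Let $G$ be the basis that Proposition~\ref{prop:upper} gives for it. Division by $G$ expresses $f$ as a linear combination of products $x^\beta g$ with $g\in G$ and $\wt(\beta)\leq\wt(f)$.
\end{proof}

\section{Iterated Double Points}\label{sec:trees}

\emph{In this section and the next, polynomial rings are commutative and ordered lexicographically, with $x_1>\dots>x_N$.} Varieties, which may be reducible or empty, and their points are taken over an algebraic closure $\bar K$ of $K$. Put $P_j:=K[x_{j+1},\dots,x_N]$, and let $\A_j$ be the affine space with these coordinates. We write points of $\A_j$ as $(z,y)$, with $z\in\bar K$ and $y\in\A_{j+1}$. The subscheme defined by an ideal $J$ is denoted by $V(J)$.

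\subsection{Partial elimination ideals}
Let $J$ be a non-zero ideal of $P_j$. Let $\ell(J)$ be the largest exponent of $x_N$ in a minimal generator of $\lm(J)$. Every Gr\"obner basis of $J$ contains an element of degree at least $\ell(J)$.

Write $J=hJ^\flat$, where $h$ is the greatest common divisor of the elements of $J$. Then $V(J^\flat)$ has codimension at least two. The first partial elimination ideal \cite{Green} of $J$ is
$$\fc(J):=\{a\in P_{j+1}:ax_{j+1}+b\in J\text{ for some }b\in P_{j+1}\}.$$
It contains $J\cap P_{j+1}$, so it is non-zero if $J=J^\flat$. Given $f,g\in P_0$, not both zero, we can therefore define non-zero ideals $I_j=I_j(f,g)$ of $P_j$ by
$$I_0:=(f,g)^\flat,\qquad I_{j+1}:=\fc(I_j)^\flat\qquad(0\leq j<N-2).$$

\begin{lemma}\label{lem:ell}
We have $\ell\big((f,g)\big)\geq\ell(I_{N-2})$.
\end{lemma}
\begin{proof}
From $\lm(J)=\lm(h)\lm(J^\flat)$ we get $\ell(J)\geq\ell(J^\flat)$. A monomial $w$ of $P_{j+1}$ lies in $\lm(\fc(J))$ if and only if $x_{j+1}w\in\lm(J)$. So if $w$ is a minimal generator of $\lm(\fc(J))$, then $w$ or $x_{j+1}w$ is a minimal generator of $\lm(J)$. Hence $\ell(J)\geq\ell(\fc(J))$ whenever $\fc(J)\neq0$.
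\end{proof}

\subsection{Trees}
For $0\leq j\leq N-2$ we define a smooth variety $Z_j=Z_j(f,g)$ of pure dimension $N-j-2$, and a morphism $\rho\colon Z_j\to\A_j$ with injective differential. The points $T$ of $Z_j$ are called {\bf trees of height $j$}, and $\rho(T)$ is the {\bf root} of $T$. We denote by $W(T)$ the two-dimensional space of linear forms in $dx_{j+1},\dots,dx_N$ that vanish on the image of $d\rho_T$. Its subspace of forms not involving $dx_{j+1}$ is denoted by $W'(T)$.

Let $Z_0$ be the set of common zeros of $f$ and $g$ at which $df$ and $dg$ are linearly independent, and let $\rho$ be the inclusion. For $j<N-2$, let $Z_{j+1}$ be the set of pairs $(T,T')\in Z_j\times Z_j$ such that
\begin{enumerate}
\item[(T1)] $\rho(T)=(z,y)$ and $\rho(T')=(z',y)$ with $z\neq z'$, and
\item[(T2)] $W'(T)$ and $W'(T')$ are one-dimensional and distinct.
\end{enumerate}
Put $\rho(T,T'):=y$. Condition (T2) says that the composite $Z_j\to\A_j\to\A_{j+1}$ has injective differential at $T$ and $T'$, and that the images of these differentials are distinct hyperplanes. So $Z_{j+1}$ is an open part of a transversal fiber product over $\A_{j+1}$. It is therefore smooth of pure dimension $N-j-3$, the differential of $\rho$ is injective, and
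\begin{equation}\label{eq:W}
W(T,T')=W'(T)+W'(T').
\end{equation}

Two trees are {\bf equivalent} if they differ only by interchanging the two members of some of the pairs from which they are built. Equivalent trees have the same root and the same space $W$. By (T1), each equivalence class in $Z_j$ has exactly $2^{2^j-1}$ elements. The variety $Z_{N-2}$ is finite, and we let
$$\tau(f,g):=\text{the number of equivalence classes in }Z_{N-2}(f,g).$$

\begin{lemma}\label{lem:open}
Let $A$ be a Noetherian commutative ring, $f,g\in A[x_1,\dots,x_N]$, and $M\in\N$. The set of primes of $A$ over whose residue fields the images of $f$, $g$ satisfy $\tau\geq M$ is open in $\operatorname{Spec}A$.
\end{lemma}
\begin{proof}
Carry out the construction over $A$, using relative differentials. At each step we impose equations and pass to an open set on which their differentials are fiberwise independent. By the Jacobian criterion we obtain separated smooth $A$-schemes $\mathcal Z_j$ whose geometric fibers are the varieties $Z_j$. In particular, $\mathcal Z_{N-2}$ is \'etale over $A$. Let $M':=2^{2^{N-2}-1}M$. The tuples with distinct entries form an open subscheme of the $M'$-fold fiber power of $\mathcal Z_{N-2}$, and the set in question is its image. Since \'etale morphisms are open, the lemma follows.
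\end{proof}

\subsection{Generic shears}
\emph{In this subsection $K$ is infinite.} Our aim is to change coordinates so that inequivalent trees give different zeros of $I_{N-2}$.

\begin{definition}
The pair $(f,g)$ is {\bf $j$-good} if $Z_j$ has a dense open subset $U_j$ such that
\begin{enumerate}
\item[(G1)] for $T\in U_j$, the scheme $V(I_j)$ contains $\rho(T)$ and is smooth of codimension two there, and
\item[(G2)] trees in $U_j$ with the same root are equivalent.
\end{enumerate}
\end{definition}

In this situation, the tangent space of $V(I_j)$ at $\rho(T)$ is the image of $d\rho_T$, for dimension reasons. Every pair is $0$-good, with $U_0=Z_0$.

Fix $j\leq N-2$ and put $m:=N-j-1$. For $c=(c_{j+2},\dots,c_N)\in K^m$, let $\phi_c$ be the linear automorphism of $\A_0$ which replaces $x_k$ by $x_k+c_kx_{j+1}$ for $k>j+1$ and fixes the other coordinates. Put $f_c:=f\circ\phi_c$ and $g_c:=g\circ\phi_c$. The substitution fixes $x_1,\dots,x_j$ and preserves $P_0,\dots,P_j$. So for $i\leq j$ it carries $I_i(f,g)$ to $I_i(f_c,g_c)$, and it identifies $Z_i(f_c,g_c)$ with $Z_i(f,g)$, compatibly with roots and equivalence. In particular, it preserves $j$-goodness. On $\A_j$, the map $\phi_c$ sends lines parallel to the $x_{j+1}$-axis to lines with direction $(1,c)$.

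\begin{lemma}\label{lem:shear}
Let $j<N-2$, and suppose $(f,g)$ is $j$-good. Then $(f_c,g_c)$ is $(j+1)$-good for all $c\in K^m$ outside a proper closed subset of $\bar K^m$.
\end{lemma}
\begin{proof}
We have $m\geq2$, $\dim Z_j=m-1$, and $\dim V(I_j)\leq m-1$. Consider pairs $(T,T')\in Z_j\times Z_j$ whose roots have different $x_{j+1}$-coordinates. The line through these roots has a unique direction vector of the form $v=(1,c)$. Let $\Omega$ be the open set of those pairs for which $W(T)\cap v^\perp$ and $W(T')\cap v^\perp$ are one-dimensional and distinct, and let $\pi\colon\Omega\to\bar K^m$ send a pair to $c$. Then $\Omega$ has pure dimension $2m-2$. The fiber $\pi^{-1}(c)$ is identified with $Z_{j+1}(f_c,g_c)$, so it has pure dimension $m-2$.

\emph{Step 1: most secants meet $V(I_j)$ only twice.} This is a form of the classical trisecant lemma. Fix $w\in V(I_j)$, and let $\Omega_w$ be the set of pairs in $\Omega$ whose roots differ from $w$ and are collinear with $w$. Let $p_w\colon\A_j\setminus\{w\}\to\mathbb P^m$ be the projection from $w$. At a point of the line through $w$ with direction $v$, the differential of $p_w$ is, up to a non-zero scalar, the quotient map by $v$. So for $(T,T')\in\Omega_w$, the differentials of $p_w\circ\rho$ at $T$ and at $T'$ have two distinct hyperplanes as images. Hence the locus $p_w(\rho(T))=p_w(\rho(T'))$ is smooth of dimension $2(m-1)-m$ at $(T,T')$, and $\dim\Omega_w\leq m-2$. Letting $w$ vary, we see that the pairs whose line contains a third point of $V(I_j)$ form a constructible set of dimension at most $2m-3$.

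Let $\Omega'$ be the closure in $\Omega$ of the union of this set with $\Omega\setminus(U_j\times U_j)$. Then $\dim\Omega'\leq2m-3$. So for $c$ outside a proper closed set, $\Omega'\cap\pi^{-1}(c)$ has dimension less than $m-2$; it is empty if $m=2$. Thus
$$U_{j+1}:=\pi^{-1}(c)\setminus\Omega'$$
is open and dense in $Z_{j+1}(f_c,g_c)$. We also require that the top-degree form of some non-zero element of $I_j$ does not vanish at $(1,c)$.

Now replace $(f,g)$ by $(f_c,g_c)$. Then $P_j/I_j$ is a finite $P_{j+1}$-module. Moreover, if $(T,T')\in U_{j+1}$ has root $y$, then $T,T'\in U_j$, and $\rho(T)$, $\rho(T')$ are the only points of $V(I_j)$ over $y$. Consequently (G2) for $U_{j+1}$ follows from (G2) for $U_j$.

\emph{Step 2: the local structure of $\fc(I_j)$.} Let $(T,T')$ and $y$ be as above, and let $\mathcal O$ be the completed local ring of $\A_{j+1}$ at $y$. By finiteness, $\mathcal O\otimes_{P_{j+1}}P_j/I_j$ is the product of the completed local rings of $V(I_j)$ at $\rho(T)$ and $\rho(T')$. By (G1) and (T2), these rings are regular of dimension $m-1$ and are quotients of $\mathcal O$. Therefore
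$$\mathcal O\otimes_{P_{j+1}}P_j/I_j\cong\mathcal O/(h)\times\mathcal O/(h'),$$
where $dh$ and $dh'$ span $W'(T)$ and $W'(T')$, respectively.

By definition, $\fc(I_j)$ is the annihilator of the class of $x_{j+1}$ in the cokernel of $P_{j+1}\to P_j/I_j$. This description is preserved by the flat base change to $\mathcal O$. Taking the difference of the two components identifies the cokernel of $\mathcal O\to\mathcal O/(h)\times\mathcal O/(h')$ with $\mathcal O/(h,h')$. The class of $x_{j+1}$ corresponds to an element with value $z-z'\neq0$ at $y$, that is, to a unit. Hence
$$\fc(I_j)\,\mathcal O=(h,h').$$
So $V(\fc(I_j))$ is smooth of codimension two at $y$. In particular, the greatest common divisor of $\fc(I_j)$ does not vanish at $y$, and $I_{j+1}$ agrees with $\fc(I_j)$ near $y$. This is (G1).
\end{proof}

\begin{prop}\label{prop:trees}
Let $f,g\in P_0$ be not both zero. There is a linear automorphism $\phi$ of $\A_0$, defined over $K$ and with $x_1\circ\phi=x_1$, such that
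$$\ell\big((f\circ\phi,g\circ\phi)\big)\geq\tau(f,g).$$
\end{prop}
\begin{proof}
Let $\tau:=\tau(f,g)$; we may assume $\tau>0$. We apply shears for $j=0,\dots,N-3$ in turn. At each step, the set of $c$ for which the sheared pair has at least $\tau$ classes of trees of height $N-2$ is open by Lemma~\ref{lem:open}, and it contains $c=0$. Since $K$ is infinite, we can choose $c\in K^m$ in this set so that the conclusion of Lemma~\ref{lem:shear} holds. We arrive at an $(N-2)$-good pair with at least $\tau$ classes.

As $Z_{N-2}$ is finite, $U_{N-2}=Z_{N-2}$. So the finite scheme $V(I_{N-2})$ in the plane $\A_{N-2}$ has at least $\tau$ distinct points. After a last shear, with $j=N-2$, they have distinct $x_N$-coordinates. The generator of the non-zero ideal $I_{N-2}\cap K[x_N]$ then has degree at least $\tau$, and its leading monomial is a minimal generator of $\lm(I_{N-2})$. Now use Lemma~\ref{lem:ell}.
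\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Trees on a grid}
It remains to find pairs with many trees.

\begin{lemma}\label{lem:grid}
Let $\Sigma=\Sigma_1\times\dots\times\Sigma_N$, where each $\Sigma_k\subseteq\bar K$ is finite. For $2\leq k\leq N$ let $\gamma_k\colon\Sigma\to\bar K$ be a function which depends only on $s_{k-1},\dots,s_N$, and which is injective in $s_{k-1}$ when the other arguments are fixed. Assume that $\gamma_N$ has no zeros, and put
$$\theta_i(s):=\sum_{k=i}^N\gamma_k(s)\,dx_k\qquad(2\leq i\leq N).$$
Suppose that $f$ and $g$ vanish on $\Sigma$, and that at each $s\in\Sigma$ their differentials span the same space as $dx_1$ and $\theta_2(s)$. Then
$$\tau(f,g)\geq\#\Sigma_{N-1}\cdot\#\Sigma_N\cdot\prod_{j=1}^{N-2}\binom{\#\Sigma_j}2^{2^{N-2-j}}.$$
\end{lemma}
\begin{proof}
Define $m_0:=1$ and $m_{j+1}:=\binom{\#\Sigma_{j+1}}2m_j^2$. The form $\theta_{j+2}$ depends only on $s_{j+1},\dots,s_N$. We show that for $j\leq N-2$, each point of $\Sigma_{j+1}\times\dots\times\Sigma_N$ is the root of at least $m_j$ inequivalent trees $T$ for which $W(T)$ is spanned by $dx_{j+1}$ and $\theta_{j+2}$. The case $j=N-2$ is the lemma, and the case $j=0$ is the hypothesis.

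Assume the statement for some $j<N-2$. Let $y\in\Sigma_{j+2}\times\dots\times\Sigma_N$, let $z\neq z'$ be in $\Sigma_{j+1}$, and let $T$, $T'$ be such trees with roots $(z,y)$, $(z',y)$. Then $W'(T)$ and $W'(T')$ are spanned by
$$\gamma_{j+2}(z,y)\,dx_{j+2}+\theta_{j+3}(y)\quad\text{and}\quad\gamma_{j+2}(z',y)\,dx_{j+2}+\theta_{j+3}(y).$$
The two coefficients of $dx_{j+2}$ differ, and $\theta_{j+3}(y)\neq0$. So these forms are independent, and they span the same space as $dx_{j+2}$ and $\theta_{j+3}(y)$. Hence $(T,T')\in Z_{j+1}$, and by \eqref{eq:W} the space $W(T,T')$ is as required. Different choices of the set $\{z,z'\}$ and of the classes of the two trees give inequivalent trees.
\end{proof}

\subsection{Two polynomials of degree $d$}\label{sec:example}
Let $d\geq3$. Choose univariate polynomials $q$ and $p$ over $K$, of degrees $d$ and $d-1$, each with distinct non-zero roots. Put
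\begin{equation}\label{eq:example}
f:=\sum_{k=2}^Nx_{k-1}\,p(x_k),\qquad g:=q(x_1).
\end{equation}
Let $\Sigma_1$ be the set of roots of $q$, and let $\Sigma_2=\dots=\Sigma_N$ be the set of roots of $p$. Both polynomials vanish on $\Sigma$, and at $s\in\Sigma$ we have
$$dg=q'(s_1)\,dx_1,\qquad df=\sum_{k=2}^Ns_{k-1}\,p'(s_k)\,dx_k.$$
So Lemma~\ref{lem:grid} applies, with $\gamma_k(s)=s_{k-1}p'(s_k)$. For $N=2$ it gives $\tau(f,g)\geq d(d-1)>B(2,d-2)$. For $N\geq3$ it gives
$$\tau(f,g)\geq(d-1)^2\binom d2^{2^{N-3}}\binom{d-1}2^{2^{N-3}-1}=\frac{2(d-1)}{d-2}\left(\frac{d(d-1)^2(d-2)}4\right)^{2^{N-3}}.$$
Since $(d-1)^2>d(d-2)$, in both cases
\begin{equation}\label{eq:count}
\tau(f,g)>2\left(\frac{d(d-2)}2\right)^{2^{N-2}}=B(N,d-2).
\end{equation}
Part (1) of Theorem~\ref{thm:lower} now follows from Proposition~\ref{prop:trees}.

\subsection{Quadrics}
Let $K$ have characteristic zero and let $N\geq3$. We prove part (2) of Theorem~\ref{thm:lower} for $N+2$ variables. Consider the integer polynomials
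$$h:=\sum_{k=2}^Nx_{k-1}x_k,\qquad f:=h^3-h,\qquad g:=x_1^2-x_1.$$
Reduce them modulo $3$. Take $\Sigma_1=\{0,1\}$, $\Sigma_{N-1}=\{1,2\}$, and $\Sigma_k=\mathbb F_3$ for all other $k$. Then $f$ and $g$ vanish on $\Sigma$, where $dg=\pm dx_1$ and $df=-dh$. So Lemma~\ref{lem:grid} applies, with $\gamma_k(s)=s_{k-1}+s_{k+1}$ for $k<N$ and $\gamma_N(s)=s_{N-1}$. It gives
$$\tau(f,g)\geq6\cdot3^{2^{N-3}-1}=2\cdot3^{2^{N-3}}$$
in characteristic $3$. By Lemma~\ref{lem:open} with $A=\mathbb Z$, the same inequality holds over $\mathbb Q$, and hence over $K$.

Let $\phi$ be as in Proposition~\ref{prop:trees}, so that $g\circ\phi=g$. Add two variables $w>z>x_1$. The ideal generated by the four quadrics
$$w-z^2,\qquad z-h\circ\phi,\qquad zw-z,\qquad g$$
meets $P_0$ in $(f\circ\phi,g)$. Each of its lexicographic Gr\"obner bases contains a Gr\"obner basis of this intersection, and thus an element of degree at least $2\cdot3^{2^{N-3}}$. This completes the proof of Theorem~\ref{thm:lower}.

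\subsection{Homogeneous ideals}\label{sec:homogeneous}
Homogenize the generators of an ideal $J$, using a new variable that is placed last. Setting this variable equal to $1$ turns a homogeneous Gr\"obner basis of the resulting ideal $J^*$ into a lexicographic Gr\"obner basis of $J$. Here it does not matter whether $J^*$ is considered with the lexicographic or the degree-lexicographic ordering, since these agree in each degree. Therefore, for either ordering,
\begin{equation}\label{eq:homogeneous}
\lm(J^*)\text{ has a minimal generator of degree at least }\ell(J).
\end{equation}

Mayr and Ritscher \cite{MR} proved the bound $2\big(\frac12(d^c+d)\big)^{2^{r-1}}$ for Gr\"obner bases of ideals generated by forms of degree at most $d$, where $c$ is the codimension and $r\geq1$ is the Krull dimension of the quotient ring. The next corollary shows that its leading term cannot be improved when $c,r\geq2$.

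\begin{cor}\label{cor:MR}
Let $K$ have characteristic zero, and fix $c,r\geq2$. As $d\to\infty$, there are complete intersections of $c$ forms of degree $d$ in $c+r$ variables whose lexicographic Gr\"obner bases all contain an element of degree at least $(2-o(1))\,(d^c/2)^{2^{r-1}}$.
\end{cor}
\begin{proof}
Let $N:=r+1$. Take $f$ and $q$ as in \eqref{eq:example}, but put $g:=q(x_1^{d^{c-2}})$. This polynomial has $d^{c-1}$ distinct non-zero roots, so Lemma~\ref{lem:grid} gives
$$\tau(f,g)\geq(d-1)^2\binom{d^{c-1}}2^{2^{N-3}}\binom{d-1}2^{2^{N-3}-1}\sim2\,(d^c/2)^{2^{r-1}}.$$
Let $\phi$ be as in Proposition~\ref{prop:trees}. Put $z_0:=x_1$, and add variables $z_1,\dots,z_{c-2}$ greater than $x_1$. The $c$ polynomials
$$z_i-z_{i-1}^d\quad(1\leq i\leq c-2),\qquad q(z_{c-2}),\qquad f\circ\phi$$
generate an ideal which meets $P_0$ in $(f\circ\phi,g)$. Since $N\geq3$, the top-degree form of $f\circ\phi$ is not divisible by $x_1$. So the top-degree forms of these $c$ polynomials are a regular sequence, and hence so are their homogenizations. Now use \eqref{eq:homogeneous}.
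\end{proof}

\section{Weyl Algebras}

In this section we prove Theorem~\ref{thm:weyl}. The standard generators of $A_n(K)$ are $X_1,\dots,X_n,\partial_1,\dots,\partial_n$. We call $X_i$ and $\partial_i$ {\bf conjugate}; generators that are not conjugate commute. The graded algebra associated to the filtration by degree is a commutative polynomial ring in $2n$ variables. Since the ordering compares degrees first, a left ideal has the same leading monomials as the ideal of its top-degree forms.

\subsection{Ideals with two generators}
Let $u$ be the first generator in the given list, and let $v$ be the last one that is not conjugate to $u$. Delete the conjugates of $u$ and $v$. There remain $2n-2$ generators, starting with $u$ and ending with $v$, and both $u$ and $v$ commute with all of them. Put $N:=2n-3$, and call the top-degree forms of these generators $x_1,\dots,x_{N+1}$, in order.

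Take $f$, $g$ as in \eqref{eq:example} and $\phi$ as in Proposition~\ref{prop:trees}. Let $F$ and $G$ be the homogenizations of $f\circ\phi$ and $g\circ\phi=g$. They are coprime, because $f$ vanishes identically on no hyperplane $x_1=s$. For a polynomial $C$, let $\tilde C\in A_n(K)$ be the element with the same coefficients in the basis of monomials. As $G$ involves only $x_1$ and $x_{N+1}$, the elements $\tilde F$ and $\tilde G$ commute. Let $I$ be the left ideal they generate.

We claim that the ideal of top-degree forms of $I$ is generated by $F$ and $G$. Write a non-zero element of $I$ as $a\tilde F+b\tilde G$, with $k:=\max\{\deg a,\deg b\}$ minimal. Let $a_k$, $b_k$ be the forms of degree $k$ of $a$, $b$. If $a_kF+b_kG=0$, then $a_k=CG$ and $b_k=-CF$ for some form $C$. Replacing $(a,b)$ by $(a-\tilde C\tilde G,\,b+\tilde C\tilde F)$ then lowers $k$, a contradiction. So the top-degree form of our element is $a_kF+b_kG$, as claimed.

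Thus $\lm(I)$ has the same minimal generators as $\lm\big((F,G)\big)$. By \eqref{eq:count} and \eqref{eq:homogeneous}, one of them has degree greater than $B(2n-3,d-2)$. This proves part (1).

\subsection{Holonomic ideals}
Let $K$ have characteristic zero, and put $N:=n-1$. Renumber so that $X_1>\dots>X_n$, and identify $X_i$ with $x_i$. Consider the affine space of pairs $(f,g)$ of polynomials of degree at most $d$ in $x_1,\dots,x_N$, with homogenizations $F$, $G$ of degree $d$. By \eqref{eq:count} and Lemma~\ref{lem:open}, the inequality $\tau(f,g)>B(N,d-2)$ holds on a non-empty open set. By Bertini's theorem, there is also a non-empty open set on which
\begin{equation}\label{eq:smooth}
dF\text{ and }dG\text{ are independent at each non-zero common zero of }F\text{ and }G.
\end{equation}
Choose a $K$-point in both sets and apply Proposition~\ref{prop:trees}; linear changes of coordinates preserve \eqref{eq:smooth}. By \eqref{eq:homogeneous} we obtain forms $F$, $G$ satisfying \eqref{eq:smooth} such that, for $J:=(F,G)\subseteq K[x_1,\dots,x_n]$, some minimal generator of $\lm(J)$ has degree greater than $B(n-1,d-2)$. Note that $F$ and $G$ are coprime, by \eqref{eq:smooth}.

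Let $I$ be the left ideal of $A_n(K)$ generated by $F$, $G$ and the vector fields
$$\xi_{ijk}\colon\ C\longmapsto\det\frac{\partial(F,G,C)}{\partial(x_i,x_j,x_k)}\qquad(1\leq i<j<k\leq n).$$
These generators have degree at most $2d-1$.

\begin{lemma}
We have $I\cap K[x_1,\dots,x_n]=J$, and $I$ is holonomic.
\end{lemma}
\begin{proof}
Let $\delta$ be the class of $1/(FG)$ in the $A_n(K)$-module
$$K[x,(FG)^{-1}]\big/\big(K[x,F^{-1}]+K[x,G^{-1}]\big).$$
Each $\xi_{ijk}$ annihilates $F$ and $G$, so $I\delta=0$. If a polynomial $a$ annihilates $\delta$, then $a(FG)^{k-1}=bG^k+b'F^k$ for some polynomials $b$, $b'$ and some $k\geq1$. By coprimality, $F^{k-1}$ divides $b$ and $G^{k-1}$ divides $b'$, whence $a\in J$. This proves the first assertion; in particular, $I$ is proper.

Now take the principal symbols of the generators with respect to the order of differential operators. By \eqref{eq:smooth}, their common zeros lie in the union of the conormal bundle of $V(J)\setminus\{0\}$ and the cotangent space at $0$. So the characteristic variety of $I$ has dimension at most $n$, which means that $I$ is holonomic \cite[Section~1.4]{SST}.
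\end{proof}

Finally, grade $A_n(K)$ by giving each $x_i$ grade $1$ and each $\partial_i$ grade $-1$. Then $I$ is homogeneous. Suppose an element of $I$ has leading monomial $x^\alpha$, of degree $k$ and free of the $\partial_i$. Its component of grade $k$ lies in $I$ and has the same leading monomial. Each monomial of this component has grade $k$ and degree at most $k$, and is therefore free of the $\partial_i$. By the lemma, $x^\alpha\in\lm(J)$. Hence each minimal generator of $\lm(J)$ is a minimal generator of $\lm(I)$, and part (2) of Theorem~\ref{thm:weyl} follows.

\end{document}
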